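\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{fact}[lem]{Fact}
\newtheorem{notn}[lem]{Notation}
\newtheorem{questions}[lem]{Questions}
\newtheorem{disc}[lem]{Remark}
\newtheorem*{assumption*}{Assumption}
\newtheorem*{notation*}{Notation}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\rad}[1]{\operatorname{rad}(#1)}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

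\begin{document}

\title[Path Ideals of Weighted Cliques and Block Graphs]{Cohen-Macaulay Path Ideals of Weighted Cliques and Block Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for every $r\geq 2$, that the weighted $r$-path ideal of a weighted complete graph is Cohen-Macaulay if and only if the same is true for each sub-clique on $r+1$ vertices. This answers a question of Kubik and Sather-Wagstaff, who treated $r=2$. We extend the characterization to a class of dense graphs and to every rule for combining weights that is bounded below by the minimum. We then characterize Cohen-Macaulayness for weighted block graphs, a class containing both trees and cliques. In each case, Cohen-Macaulayness is equivalent to Serre's condition $(S_2)$.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{assumption*}
In all that follows, $G$ is a finite simple graph with $n$ vertices, vertex set $V$, and edge set $E$. We fix a weight function $\omega\colon E\to\bbn=\{1,2,\ldots\}$ and write $G_\omega$ for the resulting weighted graph. We also fix a field $A$, the ring $S=A[X_v\mid v\in V]$, and an integer $r\geq 2$.
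\end{assumption*}

A basic problem about monomial ideals built from graphs is to read the Cohen-Macaulay property off the graph. For edge ideals, this was done for trees by Villarreal~\cite{V} and for chordal graphs by Herzog, Hibi, and Zheng~\cite{HHZ}. The problem has also been studied for the path ideals $I_r(G)$ of Conca and De Negri~\cite{CD}. Campos, Gunderson, Morey, Paulsen, and Polstra~\cite{CGMPP} treat trees, and Nasernejad, Khashyarmanesh, and Qureshi~\cite{NKQ} treat complete multipartite graphs. By work of Das, Roy, and Saha~\cite{DRS}, the ideal $I_2(G)$ of a chordal graph is Cohen-Macaulay whenever it is unmixed. Weights enter with the edge ideals of Paulsen and Sather-Wagstaff~\cite{PSW}, for which the chordal case is due to Wei~\cite{Wchordal}.

Kubik and Sather-Wagstaff~\cite{KSW} combine paths and weights. Their construction depends on a function $f$ that assigns a positive integer $f\{a,b\}$ to each unordered pair of positive integers, possibly equal. An \emph{$r$-path} is a path $p=v_0\ldots v_r$ on $r+1$ distinct vertices. If its edges have weights $a_i=\omega(v_{i-1}v_i)$, then its monomial is
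$$g_p=X_{v_0}^{a_1}X_{v_1}^{f\{a_1,a_2\}}\cdots X_{v_{r-1}}^{f\{a_{r-1},a_r\}}X_{v_r}^{a_r}.$$
The \emph{$f$-weighted $r$-path ideal} $I_{r,f}(G_\omega)$ is generated by these monomials. The main case is $f=\max$, where the ideal is written $I_r(G_\omega)$. Taking all weights equal to 1 gives $I_r(G)$.

Cohen-Macaulayness of $I_r(G_\omega)$ is characterized in~\cite{KSW} for trees and $r$-path suspensions, and for the complete graph $K^n$ when $r=2$. Wei~\cite{Wthesis,Wtype} carries the work on suspensions further, allowing other functions $f$ and computing Cohen-Macaulay types. For complete graphs, the best result known to us is still the one in~\cite[Theorems 4.7 and 4.12]{KSW}: the ideal $I_2(K^n_\omega)$ is Cohen-Macaulay exactly when every sub-3-clique has a Cohen-Macaulay ideal. Kubik and Sather-Wagstaff ask in~\cite[Questions 4.13]{KSW} whether the analogous statement holds for $r\geq 3$. Our first result, contained in Theorem~\ref{thm:strict}, says that it does.

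\begin{intthm}\label{intA}
For a weighted clique $K^n_\omega$ with $n>r$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I_r(K^n_\omega)$ is Cohen-Macaulay;
\item $I_r(K^n_\omega)$ satisfies Serre's condition $(S_2)$;
\item every induced weighted sub-$(r+1)$-clique has a Cohen-Macaulay weighted $r$-path ideal; and
\item in every sub-$(r+1)$-clique, the edges of least weight contain a spanning path.
\end{enumerate}
When $r\geq 3$, these hold if and only if, for some $a$, the ideal $I_r(K^n_\omega)$ is generated by the $a$th powers of the squarefree monomials of degree $r+1$.
\end{intthm}

It is noted in~\cite[Remark 2.4]{KSW} that functions other than $\max$ appear to be harder to handle. Our method applies whenever $f\geq\min$, meaning that $f\{a,b\}\geq\min\{a,b\}$ for all $a,b$. This includes $\max$, $\min$, and $\lcm$. It also applies to the \emph{$r$-dense} graphs of Section~\ref{sec:dense}. These include all graphs with $n>r$ whose complements have maximum degree at most $r/2-1$.

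In Section~\ref{sec:L} we attach to such a weighted graph a Cohen-Macaulay ideal $L_r(G_\omega)$ that does not depend on $f$. When $f\geq\min$, it is the smallest $(S_2)$ monomial ideal between $I_{r,f}(G_\omega)$ and its radical. This leads to the next result, proved in Theorem~\ref{thm:main}. A set of vertices is \emph{paired} if its induced subgraph has a perfect matching, each edge of which is strictly lighter than the other edges of that subgraph that meet it.

\begin{intthm}\label{intB}
If $G$ is $r$-dense and $f\geq\min$, then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I_{r,f}(G_\omega)$ is Cohen-Macaulay;
\item $I_{r,f}(G_\omega)$ satisfies $(S_2)$;
\item $I_{r,f}(G_\omega)=L_r(G_\omega)$; and
\item every induced weighted subgraph on $r+1$ vertices has a Cohen-Macaulay $f$-weighted $r$-path ideal, and no set of $r+2$ vertices is paired.
\end{enumerate}
\end{intthm}

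The condition on paired sets is vacuous for odd $r$, and it is needed for every even $r$. Examples in Section~\ref{sec:cliques} show that $(S_2)$ cannot be weakened to unmixedness. They also show that the theorem fails for $f=\gcd$, and that it fails for $K^4$ with one edge removed.

Section~\ref{sec:block} concerns \emph{block graphs}, that is, graphs in which the vertices of every cycle form a clique. Trees and complete graphs are the two extreme examples. We classify the block graphs for which $I_r(G)$ is unmixed in Theorem~\ref{thm:unmixed}. From this, we obtain in Theorem~\ref{thm:block} a single statement covering both classes for all $r\geq 2$.

\begin{intthm}\label{intC}
If $G$ is a block graph, then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I_r(G_\omega)$ is Cohen-Macaulay;
\item $I_r(G_\omega)$ satisfies $(S_2)$; and
\item after the vertices lying on no $r$-path are deleted, each connected component is one of the following:
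\begin{enumerate}[\rm(a)]
\item a weighted clique satisfying the conditions of Theorem~\ref{intA};
\item a weighted graph on $r+1$ vertices with a spanning path whose monomial divides that of every other spanning path; or
\item an $r$-path suspension in which, at each root, the edge belonging to the whisker has the largest weight, with ties allowed.
\end{enumerate}
\end{enumerate}
\end{intthm}

In all three theorems, it follows that the Cohen-Macaulay property does not depend on the field $A$.

\begin{notation*}
For $B\subseteq V$, the induced subgraph is $G[B]$, and the induced weighted subgraph is $G_\omega[B]$. We abbreviate $B\cup\{v\}$ and $B\ssm\{v\}$ to $B+v$ and $B-v$. The \emph{order} of a path is its number of vertices. For $F\subseteq V$, set $P_F=(X_v\mid v\notin F)S$.

An ideal $J$ is called Cohen-Macaulay, or said to satisfy $(S_2)$, when $S/J$ has that property. Thus, $(S_2)$ means that $\depth (S/J)_P\geq\min\{2,\dim (S/J)_P\}$ for all primes $P\supseteq J$. The ideal $J$ is \emph{unmixed} if its associated primes all have the same height. Homogeneous ideals satisfying $(S_2)$ are unmixed; see~\cite{H}. Results from~\cite{KSW} are numbered as in the arXiv version.
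\end{notation*}

\section{Dense Graphs and Paired Sets}\label{sec:dense}

This section contains the graph theory needed for Theorems~\ref{intA} and~\ref{intB}. We start without weights.

\begin{defn}
The graph $G$ is \emph{$r$-dense} if $n>r$ and, for each set $F$ of $r$ vertices and each $v\in F$, the graph $G[F]$ has a spanning path starting at $v$. In other words, $n>r$ and all induced subgraphs on $r$ vertices are homogeneously traceable.
\end{defn}

This property passes to induced subgraphs with more than $r$ vertices.

\begin{ex}
Let $n>r$. Then $K^n$ is $r$-dense. More generally, assume that each vertex of $G$ is non-adjacent to at most $r/2-1$ other vertices. If $r\leq 3$, then $G$ is complete. If $r\geq 4$, then each induced subgraph on $r$ vertices has minimum degree at least $r/2$, so it has a spanning cycle by Dirac's theorem~\cite{D}. Hence, $G$ is $r$-dense. This applies to complete multipartite graphs whose parts have at most $r/2$ vertices.
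\end{ex}

\begin{lem}\label{lem:start}
Let $G$ be $r$-dense, and let $B\subseteq V$ with $|B|\geq r+1$. Then $G[B]$ has no isolated vertices. If $|B|=r+1$ and $uv$ is an edge of $G[B]$, then $G[B]$ has a spanning path whose first two vertices are $u$ and $v$, in this order.
\end{lem}

\begin{proof}
Each vertex of $B$ lies in an $r$-subset of $B$, and this subset induces a connected graph with at least two vertices. For the second claim, place $u$ in front of a spanning path of $G[B-u]$ that starts at $v$.
\end{proof}

\begin{defn}\label{defn:mB}
Let $G$ be $r$-dense, and let $B\subseteq V$ with $|B|\geq r+1$. For $u\in B$, let $\omega_B(u)$ be the least weight of an edge of $G[B]$ at $u$. Set
$$m_B=\prod_{u\in B}X_u^{\omega_B(u)}.$$
The set $B$ is \emph{paired} if $G[B]$ has a perfect matching, each edge of which is the unique lightest edge of $G[B]$ at both of its ends.
\end{defn}

\begin{ex}\label{ex:matching}
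Let $r$ be even. In $K^{r+2}$, give weight 1 to the edges of a perfect matching and weight 2 to the remaining edges. Then $V$ is paired, and $m_V$ is the product of all the variables. On the other hand, $m_{V-u}$ is divisible by $X_v^2$, where $v$ is the partner of $u$.
\end{ex}

The failure of divisibility in this example characterizes paired sets.

\begin{lem}\label{lem:paired}
Let $G$ be $r$-dense, and let $|B|\geq r+2$. Then $B$ is paired if and only if there is no $u\in B$ such that $m_{B-u}$ divides $m_B$.
\end{lem}

\begin{proof}
The monomial $m_{B-u}$ fails to divide $m_B$ exactly when there is a vertex $v\in B-u$ whose unique lightest edge in $G[B]$ is $vu$. If $B$ is paired, then the partner of $u$ is such a vertex.

Conversely, assume that there is such a vertex $\pi(u)$ for each $u\in B$. The map $\pi\colon B\to B$ is injective, hence bijective. In particular, each vertex has a unique lightest edge in $G[B]$. For all $u\in B$ we have
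$$\omega_B(\pi(u))=\omega(u\pi(u))\geq\omega_B(u).$$
Summing over $u$ shows that each of these inequalities is an equality. Thus, $u\pi(u)$ is the unique lightest edge at both of its ends, and these edges form the required matching.
\end{proof}

\section{The Ideal of Lightest Edges}\label{sec:L}

\begin{assumption*}
In this section, $G$ is $r$-dense, and $I=I_{r,f}(G_\omega)$.
\end{assumption*}

Here we construct the ideal $L_r(G_\omega)$ of Theorem~\ref{intB} and compare it with $I$.

\begin{defn}
Set $L_r(G_\omega)=(m_B\mid B\subseteq V \text{ and } |B|\geq r+1)S$.
\end{defn}

\begin{disc}\label{disc:rad}
By Lemma~\ref{lem:start}, every set of $r+1$ vertices is spanned by an $r$-path. Hence,
$$\rad{I}=\rad{L_r(G_\omega)}=\bigcap_{|F|=r}P_F,$$
and both ideals have height $n-r$. If $f\geq\min$ and $p$ is an $r$-path with vertex set $B$, then $m_B$ divides $g_p$. So in this case $I\subseteq L_r(G_\omega)$.
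\end{disc}

The ideal $L_r(G_\omega)$ is a monotone monomial ideal in the sense of Postnikov and Shapiro. We use their resolution.

\begin{fact}[{\cite[Theorem 6.1]{PS}}]\label{fact:PS}
Let $J\subseteq S$ be generated by monomials $m_x$ indexed by the elements of a finite poset. Assume that any two elements $x,y$ have an upper bound $z$ such that $m_z$ divides $\lcm(m_x,m_y)$. Then $S/J$ has a free resolution whose $k$th term has a basis indexed by the chains with $k$ elements.
\end{fact}

\begin{prop}\label{prop:LCM}
The ideal $L_r(G_\omega)$ is Cohen-Macaulay. It is generated by the monomials $m_B$ such that either $|B|=r+1$, or $|B|=r+2$ and $B$ is paired.
\end{prop}

\begin{proof}
Order the subsets of $V$ with at least $r+1$ elements by inclusion. For two such sets $B$ and $C$, we have $\omega_{B\cup C}(u)\leq\omega_B(u)$ for $u\in B$, and similarly for $u\in C$. Thus, $m_{B\cup C}$ divides $\lcm(m_B,m_C)$. A chain in this poset has at most $n-r$ elements, so Fact~\ref{fact:PS} gives $\pd(S/L_r(G_\omega))\leq n-r$. As $n-r$ is the height of the ideal, it is Cohen-Macaulay.

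Now let $|B|\geq r+2$. If $B$ is not paired, then $m_B$ is divisible by some $m_{B-u}$, by Lemma~\ref{lem:paired}. If $B$ is paired and $|B|\geq r+3$, then $m_B$ is divisible by $m_{B\ssm\{u,v\}}$ for any edge $uv$ of the matching. The claim about generators follows by induction on $|B|$.
\end{proof}

The next theorem is the main step toward Theorems~\ref{intA} and~\ref{intB}. Its first case places no restriction on $f$. As in the proof of~\cite[Theorem 4.12]{KSW}, we split a primary decomposition in two and use a Mayer-Vietoris sequence. Here the splitting is made along an edge instead of a vertex, and the sequence is used as in Hartshorne's connectedness theorem~\cite{H}.

\begin{thm}\label{thm:hull}
Let $J$ be a monomial ideal with $I\subseteq J\subseteq\rad I$. Assume either that $J$ satisfies $(S_2)$, or that $f=\min$ and $J$ is unmixed. Then $L_r(G_\omega)\subseteq J$.
\end{thm}

\begin{proof}
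In either case $J$ has no embedded primes. Hence $J=\bigcap_{|F|=r}Q_F$, where $Q_F$ is a $P_F$-primary monomial ideal. In this proof, $F$ always denotes a set of $r$ vertices. Fix an edge $uv$, and set $a=\omega(uv)$ and $m=X_u^aX_v^a$.

Claim 1: if $v\in F$ and $u\notin F$, then $X_u^a\in Q_F$.
Lemma~\ref{lem:start} gives an $r$-path $p=uv\ldots$ with vertex set $F+u$. Then $g_p=X_u^ah$ with $h\notin P_F$. The claim follows because $g_p\in Q_F$ and $Q_F$ is $P_F$-primary.

Claim 2: if $u,v\notin F$, then $m\in Q_F$.

First assume that $f=\min$. Take a spanning path of $G[F+v]$ starting at $v$, delete its last vertex, and place $u$ in front. The monomial of this $r$-path is $X_u^aX_v^bh$ with $b\leq a$ and $h\notin P_F$. Thus, $m\in Q_F$.

Now assume that $J$ satisfies $(S_2)$. Set
$$J_1=\bigcap_{F\supseteq\{u,v\}}Q_F\qquad\text{and}\qquad J_2=\bigcap_{F\not\supseteq\{u,v\}}Q_F.$$
Both index sets are non-empty because $2\leq r<n$. We need to show that $m\in J_2$. Since $m\notin J_1$ and the ideals are monomial, it is enough to show that $m\in J_1+J_2$. This can be checked after localizing at each associated prime of $S/(J_1+J_2)$.

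Such a prime has the form $P=P_R$ with $R\subseteq V$. It contains both $J_1$ and $J_2$, so there are $r$-sets $F_1\supseteq\{u,v\}$ and $F_2\not\supseteq\{u,v\}$ with $R\subseteq F_1\cap F_2$. In particular, $|R|\leq r-1$, so $P$ is associated to neither $J_1$ nor $J_2$. Localize the exact sequence
$$0\to S/J\to S/J_1\oplus S/J_2\to S/(J_1+J_2)\to 0$$
at $P$. The middle term has positive depth and the right term has depth 0, so $\depth (S/J)_P=1$. Condition $(S_2)$ now gives $r-|R|=\dim (S/J)_P=1$.

Since $R\subseteq F_1$ and $|R|=r-1$, the set $R$ contains at least one of $u$ and $v$. The components of $J_2$ that survive in $S_P$ have $F\supseteq R$, so each of these sets $F$ contains exactly one of $u$ and $v$. By Claim 1, each of these components contains $m$. Thus, $m\in J_2S_P$, and Claim 2 is proved.

Finally, let $|B|\geq r+1$ and $|F|=r$. We show that $m_B\in Q_F$. Choose $u\in B\ssm F$ with $a=\omega_B(u)$ as small as possible, and choose a neighbor $v\in B$ with $\omega(uv)=a$. If $v\in F$, then $m_B\in Q_F$ by Claim 1. If $v\notin F$, then $\omega_B(v)\geq a$ by the choice of $u$. So $X_u^aX_v^a$ divides $m_B$, and $m_B\in Q_F$ by Claim 2.
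\end{proof}

\section{Cohen-Macaulay Weighted Cliques and Dense Graphs}\label{sec:cliques}

\begin{assumption*}
In the numbered results of this section, $G$ is $r$-dense and $f\geq\min$.
\end{assumption*}

We now prove Theorems~\ref{intA} and~\ref{intB}. The first step is to understand the subgraphs on $r+1$ vertices. For $r=2$ and $f=\max$, compare~\cite[Proposition 4.4]{KSW}.

\begin{prop}\label{prop:small}
For a set $B$ of $r+1$ vertices, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I_{r,f}(G_\omega[B])$ is Cohen-Macaulay;
\item $I_{r,f}(G_\omega[B])$ is principal;
\item $m_B=g_p$ for some spanning path $p$ of $G[B]$; and
\item $m_B\in I_{r,f}(G_\omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
The ideal $I_{r,f}(G_\omega[B])$ has height 1. An unmixed ideal of height 1 in a polynomial ring is principal, so (i) and (ii) are equivalent.

Each generator $g_p$ of this ideal is divisible by $m_B$. For $u\in B$, Lemma~\ref{lem:start} provides a spanning path that starts at $u$ along an edge of weight $\omega_B(u)$. Hence, $m_B$ is the greatest common divisor of the generators, and (ii) is equivalent to (iii).

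Lastly, if $g_p$ divides $m_B$ for an $r$-path $p$ of $G$, then $p$ has vertex set $B$, and so $g_p=m_B$. Thus, (iii) is equivalent to (iv).
\end{proof}

Theorem~\ref{intB} is part of the following.

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I_{r,f}(G_\omega)$ is Cohen-Macaulay;
\item $I_{r,f}(G_\omega)$ satisfies $(S_2)$;
\item $I_{r,f}(G_\omega)=L_r(G_\omega)$;
\item $I_{r,f}(G_\omega[B])$ is Cohen-Macaulay whenever $|B|=r+1$, and no set of $r+2$ vertices is paired; and
\item $I_{r,f}(G_\omega[B])$ is Cohen-Macaulay whenever $|B|\in\{r+1,r+2\}$.
\end{enumerate}
When $f=\min$, these hold if and only if $I_{r,f}(G_\omega)$ is unmixed.
\end{thm}

\begin{proof}
Set $I=I_{r,f}(G_\omega)$, and recall from Remark~\ref{disc:rad} that $I\subseteq L_r(G_\omega)$. Cohen-Macaulay rings satisfy $(S_2)$, so (i) implies (ii). Theorem~\ref{thm:hull} with $J=I$ shows that (ii) implies (iii), and also that unmixedness implies (iii) when $f=\min$. By Proposition~\ref{prop:LCM}, condition (iii) implies (i).

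(iii)$\iff$(iv). Let $B$ be a paired set of $r+2$ vertices. If $m_B$ were divisible by some $g_p$, then $p$ would have vertex set $B-u$ for some $u$, and $m_{B-u}$ would divide $m_B$. This contradicts Lemma~\ref{lem:paired}, so $m_B\notin I$. The generators in Proposition~\ref{prop:LCM} therefore all lie in $I$ if and only if there is no such paired set and $m_B\in I$ whenever $|B|=r+1$. By Proposition~\ref{prop:small}, this is condition (iv).

(iv)$\iff$(v). Apply the equivalence of (i) and (iv) to each induced weighted subgraph on $r+2$ vertices.
\end{proof}

For $\max$ and $\lcm$, paired sets need not be checked separately. Theorem~\ref{intA} is the case $G=K^n$ and $f=\max$ of the next result.

\begin{thm}\label{thm:strict}
Assume that $f\{a,a\}=a$ for all $a$, and that $f\{a,b\}>a$ whenever $a<b$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I_{r,f}(G_\omega)$ is Cohen-Macaulay;
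\item $I_{r,f}(G_\omega)$ satisfies $(S_2)$;
\item $I_{r,f}(G_\omega[B])$ is Cohen-Macaulay whenever $|B|=r+1$; and
\item whenever $|B|=r+1$, the edges of least weight in $G[B]$ contain a spanning path of $G[B]$.
\end{enumerate}
When $r\geq 3$, these hold if and only if, for some $a$, the ideal $I_{r,f}(G_\omega)$ is generated by the $a$th powers of the squarefree monomials of degree $r+1$.
\end{thm}

\begin{proof}
For $|B|=r+1$, let $a(B)$ be the least weight of an edge of $G[B]$. Theorem~\ref{thm:main} gives (i)$\iff$(ii)$\implies$(iii).

(iii)$\iff$(iv). If all edges of a spanning path $p$ of $G[B]$ have weight $a(B)$, then
\begin{equation}\label{eq:power}
g_p=\prod_{u\in B}X_u^{a(B)}=m_B.
\end{equation}
Conversely, assume that $g_p=m_B$. Let $u$ be an interior vertex of $p$, and let $b$ and $c$ be the weights of the edges of $p$ at $u$. Then $f\{b,c\}=\omega_B(u)\leq\min\{b,c\}$, which forces $b=c$. Hence, all edges of $p$ have the same weight $b$. It follows that $\omega_B(u)=b$ for all $u\in B$, so $b=a(B)$. Now apply Proposition~\ref{prop:small}.

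(iv)$\implies$(i). By Theorem~\ref{thm:main}, we need only rule out a paired set $C$ of $r+2$ vertices. Suppose that $C$ is one, and let $uv$ be an edge of least weight in $G[C]$. This edge belongs to the matching, so all other edges of $G[C]$ at $u$ or $v$ are heavier. Choose $z\in C\ssm\{u,v\}$. In the graph formed by the edges of least weight in $G[C-z]$, the edge $uv$ is a connected component. Since $|C-z|\geq 3$, this contradicts (iv).

Assume now that $r\geq 3$ and that (iv) holds. Let $B$ and $B'$ be sets of $r+1$ vertices with $|B\cap B'|=r$. The path given by (iv) for $B$ has at least three edges, and at most two of them meet the vertex of $B\ssm B'$. Thus, $a(B')\leq a(B)$, and equality holds by symmetry. Any two $(r+1)$-sets are joined by a sequence of such exchanges, so $a(B)$ is independent of $B$. Equation~\eqref{eq:power} then gives the stated generators. Conversely, if the ideal has these generators, then each $I_{r,f}(G_\omega[B])$ with $|B|=r+1$ is principal, so (iii) holds.
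\end{proof}

Although the ideal is rigid when $r\geq 3$, the weights need not be constant.

\begin{ex}
Let $r=3$ and $n\geq 4$. A graph on four vertices lacks a spanning path exactly when it is disconnected or is the star $K_{1,3}$. Equivalently, its complement contains $K_{1,3}$, a 4-cycle, or a triangle. Hence, $I_3(K^n_\omega)$ is Cohen-Macaulay if and only if the edges of non-minimal weight form a vertex-disjoint union of paths and of cycles of length at least 5.
\end{ex}

The remaining examples mark the limits of these theorems. The first shows that the clause about paired sets in Theorem~\ref{thm:main} is needed.

\begin{ex}
Let $r$ be even and $f=\min$, and consider the weighted clique of Example~\ref{ex:matching}. Given $u\in V$, let $p$ be a path that runs through the matching edges of $G[V-u]$ one after another and ends at the partner of $u$. Then $g_p=m_{V-u}$, so every sub-$(r+1)$-clique has a Cohen-Macaulay ideal. Since $V$ is paired, $I_{r,\min}(K^{r+2}_\omega)$ is not Cohen-Macaulay.
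\end{ex}

Next, there is no $r$ for which $(S_2)$ can be replaced by unmixedness in Theorem~\ref{intA}. The case $r=2$ and $n=4$ below is~\cite[Example 4.10]{KSW}.

\begin{ex}
Let $n\geq r+2$. Give one edge $uv$ of $K^n$ weight 1 and all other edges weight 2. By Theorem~\ref{thm:strict}, the ideal $I=I_r(K^n_\omega)$ is not Cohen-Macaulay. We claim that it is unmixed, with decomposition
$$I=\bigcap_{|F|=r}\bigl(X_w^{\omega_{F+w}(w)}\mid w\notin F\bigr)S.$$
For a monomial $g$, let $D$ be the set of vertices whose variables have exponent at least 2 in $g$. Then $g\in I$ if and only if either $|D|>r$, or $|D|=r$, the set $D$ contains exactly one of $u$ and $v$, and $X_uX_v$ divides $g$. Also, $g$ lies in each displayed component with $F\not\supseteq D$. This proves that the two sides agree on monomials with $|D|\geq r$. If $|D|<r$, then some $r$-set $F\supseteq D$ contains both or neither of $u$ and $v$, and $g$ is not in the corresponding component.
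\end{ex}

For the last two examples, note the following consequence of the mapping cone construction. If $J=(g_1,\ldots,g_s)S$ and the colon ideals $((g_1,\ldots,g_{i-1})S:g_i)$ are principal for $i=2,\ldots,s$, then $\pd(S/J)\leq 2$. Such an ideal of height 2 is Cohen-Macaulay. In both examples $r=2$ and $V=\{1,2,3,4\}$.

\begin{ex}\label{ex:gcd}
The hypothesis $f\geq\min$ cannot be omitted. In $K^4$, let $\omega(12)=2$ and $\omega(13)=\omega(23)=3$, and give weight 6 to the edges at the vertex 4. Then
$$I_{2,\gcd}(K^4_\omega)=(X_1^2X_2X_3^3,\ X_1X_2^2X_3^3,\ X_1^2X_2^2X_4^6,\ X_1^3X_3^3X_4^6,\ X_2^3X_3^3X_4^6)S.$$
The successive colon ideals are generated by $X_1$, $X_3^3$, $X_2$, and $X_1$, so this ideal is Cohen-Macaulay. The ideal of the sub-clique on $\{1,2,3\}$ is generated by the first two monomials, so it is not Cohen-Macaulay.
\end{ex}

\begin{ex}\label{ex:diamond}
Density cannot be weakened to the condition that every set of $r+1$ vertices is spanned by a path. Let $G$ be $K^4$ without the edge $14$. Let $\omega(12)=1$, and give weight 2 to the other edges. Then
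$$I_2(G_\omega)=(X_1X_2^2X_3^2,\ X_1^2X_2X_3^2,\ X_1X_2^2X_4^2,\ X_1^2X_3^2X_4^2,\ X_2^2X_3^2X_4^2)S.$$
The successive colon ideals are generated by $X_2$, $X_3^2$, $X_2$, and $X_1$. Again the ideal is Cohen-Macaulay, while that of the subgraph on $\{1,2,3\}$ is not.
\end{ex}

\section{Cohen-Macaulay Weighted Block Graphs}\label{sec:block}

This section is devoted to Theorem~\ref{intC}. Most of the work lies in the unweighted case, so weights play no role until Fact~\ref{fact:susp}.

\begin{defn}
A set $F\subseteq V$ is \emph{free} if $G[F]$ contains no $r$-path. A \emph{cover} is the complement of a free set. A free set $F$ \emph{excludes} a vertex $x$ if $F+x$ is not free. The graph $G$ is \emph{$r$-path unmixed} if its maximal free sets all have the same size, that is, if $I_r(G)$ is unmixed. We write $h(G)$ for the least size of a cover.
\end{defn}

A vertex excluded by $F$ lies outside every maximal free set containing $F$. So if $G$ is $r$-path unmixed, then no free set excludes more than $h(G)$ vertices. Note also that a vertex lies on an $r$-path if and only if some maximal free set omits it.

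\begin{defn}[{\cite{CGMPP,KSW}}]
The \emph{$r$-path suspension} of a graph $\Gamma$ is formed by attaching to each vertex $v$ of $\Gamma$ a path $vy_{v,1}\ldots y_{v,r}$ with $r$ new vertices. This path is a \emph{whisker}, with \emph{root} $v$ and \emph{tip} $y_{v,r}$.
\end{defn}

We begin with two lemmas valid for all graphs.

\begin{lem}\label{lem:exchange}
Let $G$ be $r$-path unmixed. Let $U$ be a union of connected components of $G[V-v]$, and let $Z\subseteq U$ be such that $U\ssm Z$ is free. Then a free set excludes at most $|Z|+1$ vertices of $U+v$.
\end{lem}

\begin{proof}
Extend the given free set to a maximal one $F'$. The set $(F'\ssm(U+v))\cup(U\ssm Z)$ is free, so it is no larger than $F'$. Hence, $F'$ omits at most $|Z|+1$ vertices of $U+v$.
\end{proof}

\begin{lem}\label{lem:pendant}
Let $T\subseteq V$ and $v\notin T$ be such that $G[T+v]$ is connected, and assume that some path of order $r$ starts at $v$ and avoids $T$. Assume either that $|T|=r+1$, or that $T$ is free and $|T|\geq r$. If no free set excludes two vertices of $T$, then $G[T+v]$ is a path with endpoint $v$.
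\end{lem}

\begin{proof}
Set $y_0=v$. We construct $y_1,\ldots,y_r\in T$ such that, for $0\leq i<r$, the vertex $y_{i+1}$ is the only neighbor of $y_i$ in $T\ssm\{y_1,\ldots,y_i\}$. Given $y_0,\ldots,y_i$ with $i<r$, such a neighbor exists because $G[T+v]$ is connected. The first $r-i$ vertices of the given path, together with $y_1,\ldots,y_i$, form a path of order $r$ ending at $y_i$. Its vertex set is free and excludes every such neighbor, so the neighbor is unique.

Any edge from $\{y_0,\ldots,y_r\}$ to the rest of $T$ must start at $y_r$. If $T$ is free, then there is no such edge, so $T=\{y_1,\ldots,y_r\}$. If $|T|=r+1$, then the one remaining vertex extends the path.
\end{proof}

\begin{defn}
Let $G$ be a connected block graph with $n\geq 2$. A \emph{block} is the vertex set $K$ of a maximal clique. Deleting the edges of $G[K]$ from $G$ leaves one connected component for each $u\in K$. Its vertex set $T(u,K)$ is a \emph{branch} of $K$.
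\end{defn}

\begin{disc}\label{disc:paths}
A path meeting two or more branches of $K$ has three parts: a path in one branch ending in $K$, then zero or more further vertices of $K$, and then a path in another branch starting in $K$. Conversely, any three disjoint parts of this kind form a path. Also, if a path uses an edge of $G[K]$ or has an endpoint in $K$, then any unused vertex of $K$ can be added to it. These observations justify the claims about free sets and excluded vertices in the next two proofs.
\end{disc}

\begin{notn}\label{notn:legs}
Let $K$ be a block of a connected block graph $G$. Let $u_1,\ldots,u_m$ be the vertices of $K$ whose branches $T_i=T(u_i,K)$ are free. Choose a longest path $\Lambda_i$ in $G[T_i]$ starting at $u_i$. Let $l_i$ be its order, and let $\Lambda_i(j)$ be the set of its first $j$ vertices. Number the $u_i$ so that $r\geq l_1\geq\cdots\geq l_m$.

Assume that $U=T_1\cup\cdots\cup T_m$ is not free, and let $k$ be the largest integer such that $T_1\cup\cdots\cup T_k$ is free. Then $1\leq k<m$, and $U\ssm\{u_{k+1},\ldots,u_m\}$ is free. Remark~\ref{disc:paths} gives the following.
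\begin{align}
l_1+l_2+k-2&=r &&\text{if $k\geq 2$}\label{eq:k2}\\
l_1+l_2&\geq r+1 \text{ and } l_2\geq 2&&\text{if $k=1$}\label{eq:k1}
\end{align}
\end{notn}

\begin{lem}\label{lem:none}
Let $G$ be a connected, $r$-path unmixed block graph with $h(G)\geq 2$. If all branches of some block $K$ are free, then $G$ is complete.
\end{lem}

\begin{proof}
Use Notation~\ref{notn:legs}, with $U=V$. We have $2\leq h(G)\leq m-k$.

Case 1: $k\geq 2$. By~\eqref{eq:k2}, the set $T_1\cup\cdots\cup T_k$ excludes $u_{k+1},\ldots,u_m$, so $h(G)=m-k$. Therefore $K\ssm\{u_2,\ldots,u_{k+2}\}$ is too small to be a cover, and $T_2\cup\cdots\cup T_{k+2}$ is not free. This gives $l_2+l_3+k-1\geq r+1$. Comparing with~\eqref{eq:k2}, we find that $l_1=l_2=l_3$. Call this number $l$. If $l\geq 2$, then the set
$$\Lambda_1(l)\cup\Lambda_2(l-1)\cup\Lambda_3(l-1)\cup\{u_1,\ldots,u_{k+1}\}$$
is free, as its longest paths have order $2l+k-2=r$. It excludes the last vertices of $\Lambda_2$ and $\Lambda_3$, as well as $u_{k+2},\ldots,u_m$. These are $m-k+1$ vertices, which is too many. Hence, $l=1$ and $V=K$.

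Case 2: $k=1$, so $m\geq 3$. We show that this case does not occur. By~\eqref{eq:k1}, the set $\Lambda_1(r-l_2+1)\cup\Lambda_2(l_2-1)$ is defined and has $r$ vertices. It excludes the last vertex of $\Lambda_2$ and $u_3,\ldots,u_m$. Thus, $h(G)=m-1$. So $K\ssm\{u_2,u_3\}$ is not a cover, which gives $l_2+l_3\geq r+1$. In particular, $l_3\geq 2$.

If $r=2$, then $\{u_1,u_2\}$ excludes $m$ vertices, a contradiction. If $r\geq 3$, set
$$q=\min\{l_3-1,\lfloor (r-1)/2\rfloor\}\qquad\text{and}\qquad s=r-1-q.$$
Then $1\leq q\leq s$ and $q<l_3$. We also have $s<l_1$: either $s=r-l_3<l_2$, or $s=\lceil (r-1)/2\rceil$ and we use $2l_1\geq r+1$. The set $\Lambda_1(s)\cup\Lambda_2(q)\cup\Lambda_3(q)$ is free, as its longest paths have order $s+q+1=r$. It excludes the next vertex of each of $\Lambda_1,\Lambda_2,\Lambda_3$, as well as $u_4,\ldots,u_m$. These are $m$ vertices, again a contradiction.
\end{proof}

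\begin{lem}\label{lem:one}
Let $G$ be a connected, $r$-path unmixed block graph. If $T(v,K)$ is the only branch of a block $K$ that is not free, then $V\ssm T(v,K)$ is free.
\end{lem}

\begin{proof}
Suppose not, and use Notation~\ref{notn:legs}, with $U=V\ssm T(v,K)$. By Lemma~\ref{lem:exchange}, a free set excludes at most $m-k+1$ vertices of $U+v$.

The branch $T(v,K)$ is connected and contains an $r$-path. Go from $v$ to that path by a shortest route, and follow it toward its farther end. This yields a path $\Lambda_0$ in the branch that starts at $v$ and has order at least $(r+2)/2$. Let $\Lambda_0(j)$ be the set of its first $j$ vertices.

Case 1: $k\geq 2$. Equation~\eqref{eq:k2} implies that $l_2+1\leq (r+2)/2$. Traverse $\Lambda_0(l_2+1)$ toward $v$, then $u_2,\ldots,u_{k-1}$, and then $\Lambda_1$. By~\eqref{eq:k2}, this is an $r$-path. Its first $r$ vertices form a free set that excludes its last vertex and also $u_k,\ldots,u_m$. These are $m-k+2$ vertices of $U$, a contradiction.

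Case 2: $k=1$ and $l_1+l_2\geq r+2$. The set $\Lambda_1(r-l_2+1)\cup\Lambda_2(l_2-1)$ has $r$ vertices. It excludes the next vertex of each of $\Lambda_1$ and $\Lambda_2$, as well as $v,u_3,\ldots,u_m$. These are $m+1$ vertices of $U+v$, a contradiction.

Case 3: $k=1$ and $l_1+l_2=r+1$. Set $q=l_2-1$, so that $1\leq q\leq (r-1)/2$. The set
$$F=\Lambda_0(q)\cup\Lambda_1(l_1-1)\cup\Lambda_2(q)$$
is free, as its longest paths have order $l_1+q=r$. It excludes $m$ vertices of $U$, namely the last vertices of $\Lambda_1$ and $\Lambda_2$, and $u_3,\ldots,u_m$. Let $F'\supseteq F$ be a maximal free set. A path in $F'\ssm U$ ending at $v$ has order at most $q$, since it can be continued in $F'$ through $u_2$ and $\Lambda_1(l_1-1)$. Because $q+l_2=2q+1\leq r$, it follows that
$$(F'\ssm U)\cup(U\ssm\{u_i\mid i\neq 2\})$$
is free. This set omits only $m-1$ vertices of $U$, so it is larger than $F'$, a contradiction.
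\end{proof}

We can now classify the unmixed block graphs. For trees, the result is due to Campos, Gunderson, Morey, Paulsen, and Polstra~\cite[Theorem 3.8 and Remark 3.9]{CGMPP}.

\begin{thm}\label{thm:unmixed}
Let $G$ be a connected block graph in which every vertex lies on an $r$-path. Then $G$ is $r$-path unmixed if and only if $G$ is complete, or $n=r+1$, or $G$ is an $r$-path suspension.
\end{thm}

\begin{proof}
If $G$ is complete or $n=r+1$, then the maximal free sets are the sets of $r$ vertices. Suspensions are $r$-path unmixed by the result of~\cite{KSW} quoted in Fact~\ref{fact:susp} below, applied with all weights equal to 1.

For the converse, assume that $G$ is $r$-path unmixed, and argue by induction on $n$. Each vertex belongs to a minimal cover. So if $h(G)=1$, then each vertex lies on every $r$-path, and $n=r+1$. Assume from now on that $h(G)\geq 2$ and that $G$ is not complete. By Lemma~\ref{lem:none}, every block has a branch that is not free.

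Claim 1: there are disjoint branches $T(v,K)$ and $T(v',K')$ that are not free, such that $T=T(v,K)-v$ and $T'=T(v',K')-v'$ are free.

Let $T(v,K)$ be minimal, with respect to inclusion, among all branches that are not free. Consider another block $K''$ containing $v$. For $u\in K''-v$, the branch $T(u,K'')$ is properly contained in $T(v,K)$, so it is free. Hence, $T(v,K'')$ is the only branch of $K''$ that is not free, and $V\ssm T(v,K'')$ is free by Lemma~\ref{lem:one}. As $K''$ varies, these sets are the connected components of $G[T]$. Thus, $T$ is free.

Since $\{v\}$ is not a cover, $V\ssm T(v,K)$ is not free. By Lemma~\ref{lem:one}, the block $K$ has a second branch that is not free. This branch contains a minimal one $T(v',K')$, to which the preceding paragraph applies. This proves Claim 1.

Claim 2: after possibly exchanging the two branches, $G[T+v]$ is a path $vy_1\ldots y_r$.

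Let $q$ be the largest order of a path in $G[T+v]$ starting at $v$, and define $q'$ in the same way for $T'+v'$. We may assume that $q\leq q'$. A path from $v$ to $v'$ avoids both $T$ and $T'$. Continuing it into $T'$ gives a path $\Lambda$ of order greater than $q$ that starts at $v$ and avoids $T$. Also, by Lemma~\ref{lem:exchange} with $Z=\emptyset$, no free set excludes two vertices of $T$.

Choose an $r$-path in $G[T+v]$. It passes through $v$, say with $\alpha$ vertices on one side and $\beta\geq\alpha$ vertices on the other. Then $\alpha+\beta=r$ and $\beta+1\leq q$. Suppose that $\alpha\geq 1$. The first $\beta+1$ vertices of $\Lambda$ then form a free set $F_0$. Let $F$ be maximal among the free sets with $F_0\subseteq F\subseteq F_0\cup T$. This set must omit a vertex on each side of the chosen $r$-path, and by maximality it excludes both of them. This is impossible, so $\alpha=0$ and $q\geq r+1$. Lemma~\ref{lem:pendant} now shows that $G[T+v]$ is a path with endpoint $v$. Since $T$ is free and $T+v$ is not, we have $|T|=r$. This proves Claim 2.

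Set $W=T+v$. The maximal free sets containing $T$ are the unions of $T$ with the maximal free subsets of $V\ssm W$. Hence, $G[V\ssm W]$ is $r$-path unmixed, and so is each of its connected components. Any maximal free set $F$ of $G$ has $|F\cap W|\leq r$, so $F\ssm W$ is a free subset of $V\ssm W$ of the largest possible size. Thus, for the vertex set $D$ of any component of $G[V\ssm W]$, we have the following.
\begin{equation}\label{eq:restrict}
\text{If $F$ is a maximal free set of $G$, then $F\cap D$ is one of $G[D]$.}
\end{equation}
In particular, each vertex of $D$ is omitted by some maximal free set of $G[D]$, so it lies on an $r$-path in $G[D]$. The induction hypothesis therefore applies to $G[D]$.

Claim 3: $G[D]$ is an $r$-path suspension, with roots chosen so that all neighbors of $v$ in $D$ are roots.

Since $G$ is connected, $v$ has a neighbor $z\in D$. If $G[D]$ were complete, then the free set $\{z,v,y_1,\ldots,y_{r-2}\}$ would exclude $|D|-1>|D|-r$ vertices of $D$, contrary to~\eqref{eq:restrict}. So either $|D|=r+1$, or $G[D]$ is a suspension with $s\geq 2$ whiskers. In the first case, set $s=1$ and $W_1=D$. In the second case, let $W_1,\ldots,W_s$ be the vertex sets of the whiskers. In both cases $h(G[D])=s$, so each maximal free set of $G[D]$ omits exactly one vertex of each $W_j$. By~\eqref{eq:restrict}, no free set of $G$ excludes two vertices of $W_j$.

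If $v$ has a neighbor in $W_j$, then Lemma~\ref{lem:pendant}, applied with the path $vy_1\ldots y_{r-1}$, shows that $G[W_j+v]$ is a path with endpoint $v$. This proves the claim when $s=1$. When $s\geq 2$, it remains to show that $v$ is not adjacent to the tip $z_j$ of $W_j$. Suppose that it is. The root $v_j$ of $W_j$ is adjacent to the root of another whisker $W_i$, with tip $z_i$. The vertex $v$ has no neighbor in $W_i$. Indeed, otherwise $W_j$ would lie on a cycle and so be a clique, whereas it induces a path of order at least 3. It follows that $(W-y_r)\cup(W_i-z_i)$ is free. This set excludes both $z_j$ and $v_j$, a contradiction. This proves Claim 3.

By Claims 2 and 3, the graph $G$ is the $r$-path suspension of the subgraph induced by $v$ and the roots of all the components $G[D]$.
\end{proof}

To restore the weights, we use the following result of Kubik and Sather-Wagstaff.

\begin{fact}[{\cite[Proposition 3.10]{KSW}}]\label{fact:susp}
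Let $G$ be the $r$-path suspension of a graph $\Gamma$. Then $I_r(G_\omega)$ is Cohen-Macaulay if and only if it is unmixed, and this holds if and only if $\omega(uv)\leq\min\{\omega(uy_{u,1}),\omega(vy_{v,1})\}$ for every edge $uv$ of $\Gamma$.
\end{fact}

Our final theorem contains Theorem~\ref{intC}.

\begin{thm}\label{thm:block}
Let $G$ be a block graph. Delete the vertices that lie on no $r$-path, and let $V_1,\ldots,V_s$ be the vertex sets of the connected components that remain. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $I_r(G_\omega)$ is Cohen-Macaulay;
\item $I_r(G_\omega)$ satisfies $(S_2)$; and
\item for each $j$, at least one of the following holds:
\begin{enumerate}[\rm(a)]
\item $G[V_j]$ is complete, and in each of its sub-$(r+1)$-cliques the edges of least weight contain a spanning path;
\item $|V_j|=r+1$, and $G[V_j]$ has a spanning path $p$ such that $g_p$ divides $g_{p'}$ for every spanning path $p'$; or
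\item $G[V_j]$ is an $r$-path suspension whose weights satisfy the inequalities of Fact~\ref{fact:susp}.
\end{enumerate}
\end{enumerate}
If no $G[V_j]$ is a complete graph on more than $r+1$ vertices, then these hold if and only if $I_r(G_\omega)$ is unmixed.
\end{thm}

\begin{proof}
Set $I_j=I_r(G_\omega[V_j])$ and $R_j=A[X_v\mid v\in V_j]/I_j$. The ring $S/I_r(G_\omega)$ is a polynomial extension of $R_1\otimes_A\cdots\otimes_A R_s$. Hence, it is Cohen-Macaulay if and only if each $R_j$ is. Likewise, since the $I_j$ are monomial ideals in disjoint sets of variables, $I_r(G_\omega)$ is unmixed if and only if each $I_j$ is.

(iii)$\implies$(i)$\implies$(ii). The ideal $I_j$ is Cohen-Macaulay by Theorem~\ref{thm:strict} in case (a), because it is principal in case (b), and by Fact~\ref{fact:susp} in case (c). So (i) holds, and (ii) follows from (i).

(ii)$\implies$(iii). The ring $S/I_r(G_\omega)$ is faithfully flat over $R_j$, and $(S_2)$ descends along faithfully flat maps~\cite[Theorem 23.9]{M}. Thus, $I_j$ satisfies $(S_2)$. It is therefore unmixed, and so is its radical $I_r(G[V_j])$. Theorem~\ref{thm:unmixed} leaves three possibilities for $G[V_j]$. If $|V_j|=r+1$, then $I_j$ is unmixed of height 1, hence principal, and (b) holds. If $G[V_j]$ is a suspension, then (c) holds by Fact~\ref{fact:susp}. If $G[V_j]$ is complete on more than $r+1$ vertices, then (a) holds by Theorem~\ref{thm:strict}.

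Only the last of these three cases uses more than the unmixedness of $I_j$, which proves the final assertion.
\end{proof}

Examples~\ref{ex:gcd} and~\ref{ex:diamond} show that different criteria would be needed for arbitrary $f$ and for arbitrary chordal graphs. We do not know whether the other conclusions survive in those settings.

\begin{questions}
For arbitrary $f$, and in particular for $f=\gcd$, is $I_{r,f}(K^n_\omega)$ Cohen-Macaulay whenever it satisfies $(S_2)$? Is the same true of $I_r(G_\omega)$ for every chordal graph $G$?
\end{questions}

\end{document}
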